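\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\tow}{tow}

\begin{document}
\title{On the Expansion of Solvable Groups:\\ the Lubotzky--Weiss Bound is Tight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Cayley graph of a solvable group $G$ of derived length $\ell$ arises from a one-vertex graph by $\ell$ successive abelian lifts. An abelian lift that preserves expansion enlarges a graph by at most one exponential. Hence an expanding Cayley graph of $G$ has degree $\Omega(\log^{(\ell)}|G|)$, a bound that goes back to Lubotzky and Weiss. The construction of Meshulam and Wigderson misses this bound by $\log^*\ell$ iterations of the logarithm, and its degree grows with $\ell$. We close the gap.
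\begin{enumerate}
\item There are absolute constants $c,d_0>0$ such that, for all $\ell\ge1$ and $d\ge d_0$, some solvable group $G$ of derived length at most $\ell$ with $\log^{(\ell)}|G|\ge cd$ has a $d$-regular Cayley graph whose nontrivial eigenvalues are at most $d/2$ in magnitude. In particular, solvable expanders of bounded degree can have derived length at most $\log^*|G|$, which is optimal up to an additive constant.
\item For any $n$-vertex base graph of fixed degree with spectral gap at least $3$, the largest order of an expanding lift by a group of derived length at most $\ell$ is an $\ell$-fold exponential of $\Theta(n)$, with constants independent of $\ell$.
\end{enumerate}
The proof builds a tower of random abelian lifts, controlled by a union bound over characters, and then reduces the number of generators by an operation that does not increase the derived length.
\end{abstract}

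\section{Introduction}

Many of the known expander graphs are Cayley graphs, and a basic question is which finite groups have small expanding generating sets. See \cite{HLW06} for background on expanders, and \cite{LW93,Sab25} for this question. The main known obstruction is commutativity.

For abelian groups the answer is classical. An expanding generating set of an abelian group $G$ has $\Omega(\log|G|)$ elements, and Alon and Roichman \cite{AR94} proved that $O(\log|G|)$ random elements suffice in every group. Agarwal, Chandrasekaran, Kolla and Madan \cite{ACKM19} found the same threshold for abelian lifts of an $n$-vertex $d$-regular graph. The spectrum of such a lift splits into one block for each character. In a random cyclic lift of an expander, each block is bad with exponentially small probability, so a union bound allows groups of order $2^{\Omega(n/d^2)}$. On the other side, they showed that abelian lifts of order more than $2^{Cnd}$ do not expand.

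The next class of groups is that of the solvable groups. Lubotzky and Weiss \cite{LW93} proved that groups of bounded derived length do not give expanders of bounded degree. In quantitative form, an expanding generating set of a group of derived length $\ell$ has $\Omega(\log^{(\ell)}|G|)$ elements, where $\log^{(\ell)}$ is the $\ell$-fold iterated logarithm. Solvable expanders of bounded degree do exist. The familiar examples are $p$-group quotients of congruence subgroups, whose derived length is of order $\log\log|G|$, whereas the bound would allow $\log^*|G|$.

Meshulam and Wigderson \cite{MW04} came close to the bound. Using the connection between semidirect products and the zig-zag product \cite{ALW01}, they constructed groups $G_\ell$ by $\ell$ abelian extensions, with expanding generating sets of size at most $\log^{(\ell-\log^*\ell)}|G_\ell|$; see also \cite{Had09}. Every extension costs new generators, so their degrees tend to infinity. Rozenman, Shalev and Wigderson \cite{RSW06} later found an iterative construction of constant degree. It uses alternating groups and needs every group element to be a commutator, which fails in every nontrivial solvable group. These works leave open whether the Lubotzky--Weiss bound is tight.

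\subsection{Our Results}

Put $\tow_0(x)=x$ and $\tow_{\ell+1}(x)=2^{\tow_\ell(x)}$, and let $\log^*x$ be the least $k$ with $\tow_k(1)\ge x$. For a $d$-regular graph $X$, let $\lambda_2(X)$ be the second largest adjacency eigenvalue, and let $\lambda(X)$ be the largest magnitude of an eigenvalue once one copy of $d$ is removed. Generators of a Cayley graph may be repeated. Our main theorem shows that the bound is tight for all derived lengths and all large degrees at once.

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1)$ there are $c,d_0>0$ such that the following holds. For all integers $\ell\ge1$ and $d\ge d_0$, there is a finite solvable group $G$ of derived length at most $\ell$ with
\[
|G|\ge\tow_\ell(cd)
\]
that has a $d$-regular Cayley graph $X$ with $\lambda(X)\le\epsilon d$.
\end{theorem}

The matching upper bound is essentially that of \cite{LW93}, and its case $\ell=1$ is essentially the no-expansion theorem of \cite{ACKM19}. We include a short proof. Lifts are defined in Section~\ref{sec:lifts}, and Cayley graphs are the case $n=1$.

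\begin{theorem}\label{thm:upper}
For every $\epsilon\in(0,1)$ there is $C$ such that the following holds. If $\Gamma$ has derived length at most $\ell$, and some $\Gamma$-lift $Z$ of an $n$-vertex $d$-regular graph has $\lambda_2(Z)\le\epsilon d$, then $|\Gamma|\le\tow_\ell(Cnd)$.
\end{theorem}

Thus the largest possible value of $\log^{(\ell)}|G|$ is $\Theta(d)$, uniformly in $\ell$. Fixing $d\ge\max(d_0,1/c)$ gives the following.

\begin{corollary}\label{cor:logstar}
There are a constant $d$ and arbitrarily large solvable groups $G$ of derived length at most $\log^*|G|$ that have $d$-regular Cayley graphs with $\lambda\le d/2$. Every solvable group with such a Cayley graph has derived length at least $\log^*|G|-O(1)$.
\end{corollary}

The linear dependence on $d$ in Theorem~\ref{thm:main} also locates the threshold for solvable lifts of a given base graph.

\begin{corollary}\label{cor:lifts}
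There are $c,n_0>0$ such that the following holds. Let $X$ be a simple $d$-regular graph on $n\ge n_0$ vertices with $\lambda_2(X)\le d-3$. For every $\ell\ge1$, there are a group $\Gamma$ of derived length at most $\ell$ with $|\Gamma|\ge\tow_\ell(cn)$ and a $\Gamma$-lift $Z$ of $X$ with $\lambda_2(Z)\le d-1/13$.
\end{corollary}

\paragraph{Remark 1.}
Jeronimo, Mittal, Roy and Wigderson \cite{JMRW22} showed that the normalized eigenvalue of any Cayley graph can be lowered from $1/2$ to $\epsilon$, on the same group, by multiplying the degree by $\epsilon^{-2-o(1)}$. So the groups of Corollary~\ref{cor:logstar} have Cayley graphs of large constant degree $d$ with $\lambda\le d^{1/2+o(1)}$. We do not know whether $\lambda=O(\sqrt d)$ is possible.

\paragraph{Remark 2.}
The first half of the proof iterates the scheme of \cite{ACKM19}: an abelian lift, an exponential tail bound for each character, and a union bound. To remain a Cayley graph, the lift must respect the symmetries of its base. We handle this by sorting the characters by rank, as in \cite{ALW01,MW04}. This half gives degree $2^{O(\ell)}d$.

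The second half removes the factor $2^{O(\ell)}$. The idea of storing many generators in one element of a direct power, and recovering them with commutators, is from \cite{RSW06}. Spreading commutators over coordinates is from Nikolov \cite{Nik04}. What is new is a version of this step for groups that are not perfect, in which the group permuting the coordinates is placed beside two existing layers of the tower. It therefore costs no derived length.

\medskip
If one gives up the dependence on $d$, the groups can even be nilpotent.

\begin{theorem}\label{thm:pgroups}
For every sufficiently large prime $p$, there are a constant $d$ and arbitrarily large $p$-groups $G$ of derived length at most $\log^*|G|+O(1)$ that have $d$-regular Cayley graphs with $\lambda\le d/2$.
\end{theorem}

\paragraph{Remark 3.}
Theorem~\ref{thm:pgroups} is independent of the rest of the paper. It is a short deduction from Ershov's Golod--Shafarevich groups with property (T) \cite{Ers08}, by weighted counting in the manner of \cite{EJ13}. We have not seen it stated. It gives a second route to Corollary~\ref{cor:logstar}, up to an additive constant, but it does not give Theorem~\ref{thm:main} or Corollary~\ref{cor:lifts}.

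\medskip
\noindent{\bf Organization.}
Sections~\ref{sec:prelim} and \ref{sec:lifts} collect the tools on spectral gaps and lifts, and Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. Section~\ref{sec:overview} derives Theorem~\ref{thm:main} and Corollary~\ref{cor:lifts} from two lemmas, which are proved in Sections~\ref{sec:conc} and \ref{sec:pack}. Section~\ref{sec:pgroups} proves Theorem~\ref{thm:pgroups}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notations.}
Groups are finite, except in Section~\ref{sec:pgroups}. We write $[a,b]=aba^{-1}b^{-1}$, and $Q'$ is the commutator subgroup of $Q$. A group is metabelian if its derived length is at most $2$. Actions of one group on another are by automorphisms, and in $Q\rtimes H$ we have $h(q)=hqh^{-1}$.

A \emph{list} is a nonempty finite sequence of group elements. It is \emph{symmetric} if every element occurs as often as its inverse. In a unitary representation, $\Pi_Q$ is the orthogonal projection onto the vectors fixed by $Q$.

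\begin{fact}[Hoeffding]\label{fact:hoeffding}
If a random variable $W\in[-1,1]$ has mean zero, then $\E e^{tW}\le e^{t^2/2}$ for all real $t$.
\end{fact}

\begin{fact}[Clifford]\label{fact:clifford}
Let $V$ be a normal subgroup of $H$, and let $W$ be a simple $H$-module over any field. The restriction of $W$ to $V$ is semisimple, and the isomorphism types of its simple summands form one orbit under conjugation by $H$.
\end{fact}

\begin{fact}[see \cite{HLW06,Alo21}]\label{fact:expanders}
For every $\mu>0$ there is $D$ such that, on any number of vertices, there is a regular multigraph of some degree $D'\le D$ with $\lambda\le\mu D'$.
\end{fact}

\subsection{Spectral Gap Basics}

\begin{definition}
For a list $S$ in $Q$ and a vector $\xi$ in a unitary representation of $Q$, let $\En_S(\xi)=\E_{s\in S}\|s\xi-\xi\|^2$. The list has \emph{gap $\gamma$} if
\[
\En_S(\xi)\ge\gamma\|\xi-\Pi_Q\xi\|^2
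\]
for all representations and all $\xi$. If $H$ acts on $Q$, then $S$ has \emph{gap $\gamma$ over $H$} if the list $(h(s))_{h\in H,\,s\in S}$ has gap $\gamma$. We denote by $\kappa(Q)$ the least length of a list in $Q$ with gap $1$.
\end{definition}

It suffices to test nontrivial irreducible representations. The list of all elements of $Q$ has gap $2$. For a symmetric list $S$, let $\nu(S)$ be the largest norm of $\E_{s\in S}s$ in a nontrivial irreducible representation. The Cayley graph of $S$ has $\lambda=\nu(S)|S|$, and $\nu(S)\le1/2$ implies gap $1$.

The next lemma is derandomized squaring \cite{RV05}.

\begin{lemma}\label{lem:amplify}
Let $\gamma,\epsilon\in(0,1]$. If a list $S$ in $Q$ has gap $\gamma$, then $Q$ has a symmetric list of length $O_{\gamma,\epsilon}(|S|)$ with $\nu\le\epsilon$.
\end{lemma}

\begin{proof}
Append to $S$ its inverses and $2|S|$ copies of the identity. The result has $\nu\le1-\gamma/4$. Put $\mu=\epsilon\gamma/8$.

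Given a symmetric list $(s_a)$ with parameter $\nu$, take a graph from Fact~\ref{fact:expanders} on its index set. Form the symmetric list of the elements $s_a^{-1}s_b$, over all directed edges $(a,b)$. Splitting the function $a\mapsto s_a\xi$ into its mean and a remainder gives
\[
\bigl|\E_{(a,b)}\langle s_b\xi,s_a\xi\rangle\bigr|\le\|\E_as_a\xi\|^2+\mu\|\xi\|^2 .
\]
So the new parameter is at most $\nu^2+\mu$. This is at most $\nu-\mu$ whenever $\epsilon\le\nu\le1-\gamma/4$. At most $\lceil1/\mu\rceil$ rounds are needed, and each multiplies the length by at most $D$.
\end{proof}

The second part of the following lemma is a form of the semidirect product theorem of \cite{ALW01}.

\begin{lemma}\label{lem:semi}
Let $G=Q\rtimes H$.
\begin{enumerate}
\item[(i)] Some list in $Q$ of length $\kappa(G)$ has gap $1$ over $H$.
\item[(ii)] If a list $S$ in $Q$ has gap $\gamma\in(0,1]$ over $H$, then $\kappa(G)=O_\gamma(|S|+\kappa(H))$.
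\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $(q_jh_j)_j$ have gap $1$ in $G$, and let $\xi$ lie in a representation of $Q$ with no nonzero fixed vector. The group $G$ acts on functions $f$ from $H$ to this representation by
\[
(qf)(x)=(x^{-1}qx)f(x),\qquad (hf)(x)=f(h^{-1}x).
\]
This action preserves $\|f\|^2=\E_x\|f(x)\|^2$ and has no nonzero fixed vector. For the constant function $f=\xi$ we get
\[
\|\xi\|^2\le\E_j\|q_jh_jf-f\|^2=\E_{j,x}\|(x^{-1}q_jx)\xi-\xi\|^2 .
\]
So $(q_j)_j$ has gap $1$ over $H$.

(ii) Let $T$ be a list of length $\kappa(H)$ with gap $1$ in $H$. Concatenate $S$ and $T$, repeating the shorter one so that each makes up at least a third of the result. This needs length at most $2\max(|S|,|T|)$.

Let $\xi$ lie in a representation of $G$ with no nonzero fixed vector, and let $\En$ be its energy for the combined list. Put $\eta=\Pi_H\xi$. Then $\|\xi-\eta\|^2\le3\En$. Since $Q$ is normal, $\Pi_Q\eta$ is fixed by $G$, so it is zero. For $h\in H$ and $s\in S$,
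\[
\|hsh^{-1}\eta-\eta\|=\|s\eta-\eta\|\le\|s\xi-\xi\|+2\|\xi-\eta\| .
\]
Squaring and averaging gives $\gamma\|\eta\|^2\le2\cdot3\En+8\cdot3\En$. Hence $\|\xi\|^2\le33\En/\gamma$, so the combined list has gap $\gamma/33$. Apply Lemma~\ref{lem:amplify} with $\epsilon=1/2$.
\end{proof}

\section{Lifts}\label{sec:lifts}

Graphs may have loops and parallel edges. We describe a graph by its directed edges, with a reversal $e\mapsto\bar e$ that may fix a loop.

\begin{definition}[$\Gamma$-lift]
A \emph{signing} of a graph $X$ assigns to each directed edge $e$ an element $s(e)\in\Gamma$, with $s(\bar e)=s(e)^{-1}$. The associated \emph{$\Gamma$-lift} has vertex set $V(X)\times\Gamma$. For each edge $e$ from $u$ to $v$ and each $g\in\Gamma$, it has an edge from $(u,g)$ to $(v,gs(e))$.
\end{definition}

The Cayley graphs of $\Gamma$ are the $\Gamma$-lifts of one-vertex graphs. If $N$ is normal in $\Gamma$, reducing the signing modulo $N$ gives a $\Gamma/N$-lift. After choosing coset representatives, the $\Gamma$-lift is an $N$-lift of this graph.

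\begin{fact}[\cite{MS95}; see also \cite{ACKM19}]\label{fact:spectrum}
For a unitary representation $\pi$ of $\Gamma$, define an operator on vector-valued functions on $V(X)$ by
\[
(A_\pi f)(u)=\sum_{e:u\to v}\pi(s(e))f(v).
\]
The adjacency matrix of the lift is unitarily equivalent to the direct sum, over irreducible $\pi$, of $\dim\pi$ copies of $A_\pi$. The trivial representation contributes the adjacency matrix of $X$.
\end{fact}

\section{No-expansion of Large Solvable Lifts}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix an integer $b\ge2$ with $\cos(2\pi/2^b)>\epsilon$. Let $\Gamma^{(i)}$ be the derived series, and let $Z_i$ be the $\Gamma/\Gamma^{(i)}$-lift, with $n_i$ vertices. Since $Z$ is a lift of $Z_i$, the graph $Z_i$ has only one eigenvalue above $\epsilon d$. Moreover, $Z_{i+1}$ is a lift of $Z_i$ by the abelian group $N=\Gamma^{(i)}/\Gamma^{(i+1)}$, with some signing $s$.

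Cut the unit circle into $2^b$ equal arcs. If $|N|>2^{bdn_i}$, then two distinct characters of $N$ send $s(e)$ to the same arc, for each of the $dn_i$ directed edges $e$. Their ratio $\chi$ is nontrivial and has $\operatorname{Re}\chi(s(e))>\epsilon$ for all $e$. The constant function then shows that $A_\chi$ has an eigenvalue above $\epsilon d$, contradicting Fact~\ref{fact:spectrum}.

Thus $n_{i+1}\le n_i2^{bdn_i}$. The numbers $x_i=2bdn_i\ge4$ satisfy $x_{i+1}\le x_i2^{x_i/2}\le2^{x_i}$. Hence $|\Gamma|\le x_\ell\le\tow_\ell(2bdn)$.
\end{proof}

\section{Expansion of Solvable Groups: Overview}\label{sec:overview}

The construction keeps track of the following property.

\begin{definition}
A group $Q$ is \emph{$w$-tame} if the exponent of $Q/Q'$ divides $6$ and every element of $Q'$ is a product of $w$ commutators.
\end{definition}

The first lemma supplies groups of the right size, with too many generators.

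\begin{lemma}[Tower Lemma]\label{lem:tower}
There is an absolute constant $C_1\ge1$ such that, for every integer $m\ge10$, there are groups $H_0=1,H_1,H_2,\dots$ with $H_1$ abelian and
\begin{enumerate}
\item[(a)] $|H_i|\ge\tow_i(m/4)$ for $i\ge1$;
\item[(b)] $\kappa(H_i)\le C_1^im$ for $i\ge0$;
\item[(c)] $H_i=U_i\rtimes H_{i-2}$ for $i\ge2$, where $U_i$ is metabelian and $1$-tame.
\end{enumerate}
\end{lemma}

The second lemma divides the cost of a normal subgroup by $M$. It is essential that $C_2$ does not depend on $M$.

\begin{lemma}[Packing Lemma]\label{lem:pack}
There is an absolute constant $C_2\ge1$ such that, for every power of two $M$, there is a metabelian $1$-tame group $A$ with the following property. Whenever a group $H$ acts on a $3$-tame group $Q$, there are a subgroup $P$ of a direct power of $Q$, with $|P|\ge|Q|$, and an action of $H\times A$ on $P$ such that
\begin{enumerate}
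\item[(a)] every element of $P$ is a product of two commutators of $P\rtimes A$;
\item[(b)] $\displaystyle\kappa\bigl(P\rtimes(H\times A)\bigr)\le C_2\Bigl(\frac{\kappa(Q\rtimes H)}{M}+\kappa(H)+|A|\Bigr)$.
\end{enumerate}
\end{lemma}

We apply the Packing Lemma once for every two layers of the tower, starting from the deepest.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a power of two $M\ge3C_2C_1^2$ and the corresponding group $A$. Let $m\ge\max(10,|A|)$, and take the groups $H_i$ from Lemma~\ref{lem:tower}.

\begin{claim}\label{claim:induct}
For every $i\in\{\ell,\ell-2,\ell-4,\dots\}$ with $i\ge0$, there is a group $G_i=Q_i\rtimes H_i$ such that $Q_i$ is $3$-tame of derived length at most $\ell-i$, and
\[
|G_i|\ge|H_\ell|,\qquad\kappa(G_i)\le3C_2C_1^{i+2}m .
\]
\end{claim}

\begin{proof}
For $i=\ell$, take $Q_\ell=1$. Given $G_i$ with $i\ge2$, apply Lemma~\ref{lem:pack} to $Q_i$ and $H_i$, and put
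\[
G_{i-2}=P\rtimes(H_i\times A),\qquad Q_{i-2}=P\rtimes(U_i\times A).
\]
By Lemma~\ref{lem:tower}(c), $G_{i-2}=Q_{i-2}\rtimes H_{i-2}$. Also $|G_{i-2}|\ge|G_i|$.

The group $P$ lies in a direct power of $Q_i$, and $U_i\times A$ is metabelian. So $Q_{i-2}$ has derived length at most $\ell-i+2$.

By Lemma~\ref{lem:pack}(a), $P$ lies in $Q_{i-2}'$, so $Q_{i-2}'=P\rtimes(U_i\times A)'$. The group $U_i\times A$ is $1$-tame, and each element of $P$ is a product of two commutators. Hence $Q_{i-2}$ is $3$-tame. Finally,
\[
\kappa(G_{i-2})\le C_2\Bigl(\frac{3C_2C_1^{i+2}m}{M}+C_1^im+m\Bigr)\le3C_2C_1^im .\qedhere
\]
\end{proof}

Let $G=G_i$ for the last index $i\in\{0,1\}$. Since $H_0$ is trivial and $H_1$ is abelian, $G$ has derived length at most $\ell$. Moreover, $|G|\ge\tow_\ell(m/4)$ and $\kappa(G)\le3C_2C_1^3m$. By Lemma~\ref{lem:amplify}, $G$ has a symmetric list with $\nu\le\epsilon/2$ and length $K\le C_3m$, where $C_3$ depends only on $\epsilon$.

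Given $d$, choose $m=\lfloor\epsilon d/(2C_3)\rfloor$, which is allowed once $d\ge d_0(\epsilon)$. Repeat the list $\lfloor d/K\rfloor$ times, and add fewer than $K\le\epsilon d/2$ copies of the identity to reach length $d$. The resulting Cayley graph has $\lambda\le\epsilon d$, and $m/4\ge\epsilon d/(16C_3)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lifts}]
A maximal matching $F$ of $X$ has at least $n/4$ edges. Its Laplacian has norm $2$, so the Laplacian of $X-F$ has second smallest eigenvalue at least $1$. Theorem~\ref{thm:main}, with $\epsilon=1/2$ and degree $|F|$, gives a group $\Gamma$ of the required order and a list of length $|F|$ with gap $1$. Orient the edges of $F$, sign them by this list, and sign all other edges by the identity.

Let $\pi$ be nontrivial and irreducible, and let $f$ be a function on $V(X)$ with mean $\bar f$. The form $\En=\langle(d-A_\pi)f,f\rangle$ is the sum of $\|f(u)-\pi(s(u,v))f(v)\|^2$ over the edges. Write $\En=\En_0+\En_F$, separating the edges outside and inside $F$. Then $\sum_u\|f(u)-\bar f\|^2\le\En_0$. Since $F$ is a matching,
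\[
\frac n4\|\bar f\|^2\le\sum_{e\in F}\|\bar f-\pi(s(e))\bar f\|^2\le3\Bigl(\En_F+\sum_u\|f(u)-\bar f\|^2\Bigr)\le3\En .
\]
Hence $\sum_u\|f(u)\|^2\le13\En$, and Fact~\ref{fact:spectrum} completes the proof.
\end{proof}

\section{Concentration Inequality}\label{sec:conc}

\subsection{Concentration Bound}

Let $H$ act linearly on a finite $\F_p$-vector space $V$, and let $v_1,\dots,v_K\in V$. Adding $\pm v_1,\dots,\pm v_K$ to a generating list of $H$ gives a Cayley graph of $V\rtimes H$. It is a $V$-lift of the Cayley graph of $H$ with $K$ loops added at each vertex, where loop $j$ at the vertex $h$ is signed by $hv_j$. Its blocks are indexed by the linear functionals $\chi\in V^*$.

For random $v_j$ these signs are not independent. The randomness seen by the block of $\chi$ is measured by the \emph{rank} of $\chi$, which is the dimension of the span of $\{\chi\circ h:h\in H\}$.

\begin{lemma}\label{lem:conc}
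Let $b\ge3$ be an integer. Suppose that for each $\rho\ge1$ at most $2^{b\rho}$ functionals have rank $\rho$. Then some list of length $8b$ in $V$ has gap $1$ over $H$.
\end{lemma}

\begin{proof}
Choose $v_1,\dots,v_K$ independently and uniformly, with $K=8b$. Fix $\chi$ of rank $\rho\ge1$, and let $Z_j=\E_{h\in H}\cos(2\pi\chi(hv_j)/p)$. Choose $h_1,\dots,h_\rho$ so that the functionals $\chi\circ h_a$ are linearly independent. Then
\[
\rho Z_j=\E_{h\in H}\sum_{a=1}^{\rho}\cos\bigl(2\pi\chi(h_ahv_j)/p\bigr).
\]
For fixed $h$, the $\rho$ summands are independent with mean zero. Jensen's inequality and Fact~\ref{fact:hoeffding} give $\E e^{\rho Z_j/2}\le e^{\rho/8}$. Therefore
\[
\Pr\Bigl(\frac1K\sum_jZ_j\ge\frac12\Bigr)\le e^{-K\rho/4+K\rho/8}=e^{-b\rho}.
\]
The union bound over all $\chi\ne0$ is at most $\sum_{\rho\ge1}(2/e)^{b\rho}<1$. So for some choice of the vectors, every $\chi\ne0$ satisfies
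\[
\E_{j,h}\bigl|e^{2\pi i\chi(hv_j)/p}-1\bigr|^2=2-\frac2K\sum_jZ_j\ge1 .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:tower}}

Let $p_i=2$ for odd $i$ and $p_i=3$ for even $i$. We construct $H_i=V_i\rtimes H_{i-1}$, where $V_i$ is an $H_{i-1}$-module over $\F_{p_i}$ of dimension $n_i$. Each $V_i$ comes with a nonzero vector $z_i$ and a set $\Omega_i\subseteq V_i^*$. This set is invariant under $H_{i-1}$ and under nonzero scalars, and $\chi(z_i)\ne0$ for all $\chi\in\Omega_i$.

Start with $V_1=\F_2^m$, any $z_1\ne0$, and $\Omega_1=\{\chi:\chi(z_1)\ne0\}$.

Suppose level $i$ has been built, and write $q=p_i$ and $p=p_{i+1}$. For each nonzero $\chi\in V_i^*$, there is a unique simple $\F_p[V_i]$-module $L_\chi$ with kernel $\ker\chi$. It has dimension $q-1$: it is $\F_3$ acted on by signs if $q=2$, and $\F_4$ acted on by cube roots of unity if $q=3$.

For each orbit $O$ of $H_{i-1}\times\F_q^\times$ on $\Omega_i$, pick $\chi\in O$. Let $W_O$ be a simple quotient of the $\F_p[H_i]$-module induced from $L_\chi$. By Frobenius reciprocity and Fact~\ref{fact:clifford}, the simple $V_i$-modules occurring in $W_O$ are exactly the $L_\psi$ with $\psi\in O$. There are $|O|/(q-1)$ such types. Consequently:
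\begin{itemize}
\item the modules $W_O$ are nontrivial and pairwise non-isomorphic;
\item $\dim W_O\ge|O|$;
\item $z_i$ fixes no nonzero vector of $W_O$.
\end{itemize}
Define
\[
V_{i+1}=\F_pz_{i+1}\oplus\bigoplus_OW_O ,
\]
where $H_i$ fixes $z_{i+1}$. Let $\Omega_{i+1}$ consist of the functionals that are nonzero on every summand, including the first. This completes the construction.

\begin{claim}\label{claim:rank}
For all $i,\rho\ge1$, at most $2^{(m+3)\rho}$ functionals on $V_i$ have rank $\rho$.
\end{claim}

\begin{proof}
This is clear for $V_1$. For $i\ge2$, the module $V_i^*$ is a direct sum of pairwise non-isomorphic simple modules, so each submodule is a sum of some of them. Hence the rank of $\chi$ is the total dimension of the summands of $V_i$ on which $\chi$ is nonzero. In particular, for $i\ge2$ every $\chi\in\Omega_i$ has rank $n_i$, so its orbit has at least $n_i$ elements.

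Now consider $V_{i+1}$ with $i\ge1$. Let $t$ be the number of summands $W_O$, and let $D$ be their least dimension. We have $t+1\le|V_i|\le2^{mD}$. Indeed, $|V_1|=2^m$, while for $i\ge2$ we have $|V_i|\le3^{n_i}$ and $D\ge n_i$.

A functional of rank $\rho$ is nonzero on at most $\rho/D$ of the $W_O$. So there are at most $2(t+1)^{\rho/D}\le2\cdot2^{m\rho}$ choices for the set of summands on which it is nonzero. Each choice accounts for at most $3^\rho$ functionals of rank $\rho$.
\end{proof}

\emph{Part (a).} We have $n_{i+1}\ge|\Omega_i|$ and $|\Omega_1|=2^{m-1}$. A nontrivial simple module $W$ has $|W|\ge3$, so $|W|-1\ge|W|^{1/2}$. Hence $|\Omega_i|\ge2^{(n_i-1)/2}$ for all $i$. The numbers $x_i=n_i/4$ start at $m/4\ge5/2$ and satisfy $x_{i+1}\ge2^{2x_i-5/2}\ge2^{x_i}$. Thus $|H_i|\ge2^{n_i}\ge\tow_i(m/4)$.

\emph{Part (b).} By Claim~\ref{claim:rank} and Lemma~\ref{lem:conc}, $V_i$ has a list of length $8(m+3)$ with gap $1$ over $H_{i-1}$. Lemma~\ref{lem:semi}(ii) gives $\kappa(H_i)=O(m+\kappa(H_{i-1}))$ with an absolute constant. Since $\kappa(H_0)=1$, the bound follows by induction.

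\emph{Part (c).} Let $U_i=V_i\rtimes V_{i-1}$. This group is metabelian, and $H_i=U_i\rtimes H_{i-2}$. Let $W$ be the sum of the nontrivial summands of $V_i$. Then $U_i/W\cong\F_{p_i}\times V_{i-1}$ is abelian of exponent $6$. The map $w\mapsto[z_{i-1},w]$ is linear on $W$. It is injective because $z_{i-1}$ fixes no nonzero vector of $W$, and so it is onto. Thus $U_i'=W$, and each of its elements is a commutator. \qed

\section{Proof of Lemma~\ref{lem:pack}}\label{sec:pack}

Let $Y$ be an elementary abelian group of order $M$. Let $A$ be the group of permutations of $Y\times\Z_{11}$ of the form
\begin{equation}\label{eq:A}
(j,x)\mapsto(j+u,\ \sigma x+b_j),\qquad u\in Y,\quad\sigma=\pm1,\quad b\in\Z_{11}^Y .
\end{equation}
Recording $(u,\sigma)$ maps $A$ onto an abelian group of exponent $2$, with kernel $\Z_{11}^Y$. The commutator of an element $b$ of the kernel with the map $(j,x)\mapsto(j,-x)$ is $2b$. Hence $A$ is metabelian and $1$-tame.

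Index the coordinates of $Q^{11}$ by $\Z_{11}$, and put
\[
R=\{r\in Q^{11}:r_0r_1\cdots r_{10}\in Q'\},\qquad P=R^Y\le Q^{Y\times\Z_{11}} .
\]
The set $R$ is the kernel of a homomorphism to $Q/Q'$, and it is invariant under all permutations of the coordinates. Clearly $|P|\ge|Q|$. The group $A$ acts on $P$ by permuting coordinates, and $H$ acts on all coordinates at once. These actions commute. We call the $M$ factors of $P$ its \emph{blocks}.

Let $\tau$ be the shift $\tau(r)_x=r_{x+1}$, and let
\[
\T=\{t\in Q^{11}:t_0t_1\cdots t_{10}=1\}\subseteq R .
\]

\begin{claim}\label{claim:factor}
Every $t\in\T$ equals $r^{-1}\tau(r)$ for some $r\in R$. Every $y\in R$ equals $[a,b]\,t$ for some $a,b,t\in\T$.
\end{claim}

\begin{proof}
Given $t\in\T$ and any $q\in Q$, the tuple $r_x=qt_0\cdots t_{x-1}$ satisfies $r^{-1}\tau(r)=t$. Modulo $Q'$, the product of its coordinates is $q^{11}$ times an element that does not depend on $q$. The exponent of $Q/Q'$ is prime to $11$, so some choice of $q$ gives $r\in R$.

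Given $y\in R$, write $y_0\cdots y_{10}=c_0c_1c_2$ with each $c_x$ a commutator, and let $c=(c_0,c_1,c_2,1,\dots,1)$. Put $r_0=1$ and $r_{x+1}=c_x^{-1}r_xy_x$. After eleven steps this recursion returns to $1$, so it defines $r\in Q^{11}$ with
\[
y=r^{-1}c\,\tau(r)=(r^{-1}cr)\bigl(r^{-1}\tau(r)\bigr).
\]
The second factor lies in $\T$. The first has commutators $[a_x,b_x]$ in the coordinates $x=0,1,2$ and is trivial elsewhere. It therefore equals $[a,b]$ for
\[
a=\bigl(a_0,a_1,a_2,(a_0a_1a_2)^{-1},1,1,\dots,1\bigr),\qquad
b=\bigl(b_0,b_1,b_2,1,(b_0b_1b_2)^{-1},1,\dots,1\bigr),
\]
both of which lie in $\T$.
\end{proof}

Let $\beta\in A$ act as $\tau$ on every block. Applying Claim~\ref{claim:factor} in each block writes any element of $P$ as $[a,b][r^{-1},\beta]$ with $a,b,r\in P$. This proves part (a).

For part (b), let $K=\kappa(Q\rtimes H)$ and $\gamma_1=1/(27\cdot64^2\cdot462)$.

\begin{claim}\label{claim:R}
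Some list of $1386K$ elements of $\T$ has gap $\gamma_1$ in $R$ over $H$.
\end{claim}

\begin{proof}
For each of the $462$ six-element sets $I\subset\Z_{11}$, let $\delta_I(q)$ have entry $q$ on $I$ and $1$ elsewhere. Since $q^6\in Q'$, this defines an $H$-equivariant homomorphism $\delta_I:Q\to R$.

We first show that every element of $R$ is a product of $32$ elements of the form $\delta_I(q)$. Let $x\ne0$, and let $J$ be a five-element set avoiding $0$ and $x$. Then $\delta_{J\cup\{0\}}(q)\,\delta_{J\cup\{x\}}(q^{-1})$ has entry $q$ at $0$, entry $q^{-1}$ at $x$, and $1$ elsewhere. Multiplying by ten such elements reduces any element of $R$ to $(c,1,\dots,1)$ with $c\in Q'$. For $I=\{0,\dots,5\}$ and $I'=\{0,6,\dots,10\}$ we have
\[
[\delta_I(a),\delta_{I'}(b)]=([a,b],1,\dots,1).
\]
As $c$ is a product of three commutators, twelve more factors suffice.

By Lemma~\ref{lem:semi}(i), some list $S$ of length $K$ has gap $1$ in $Q$ over $H$. Let $\xi$ lie in a representation of $R$, and put $\En=\E_{I,s,h}\|h(\delta_I(s))\xi-\xi\|^2$. For each $I$, the gap of $S$ gives $\|\xi-\Pi_{\delta_I(Q)}\xi\|^2\le462\En$. So every $\delta_I(q)$ moves $\xi$ by at most $2\sqrt{462\En}$, and every element of $R$ moves it by at most $64\sqrt{462\En}$. Averaging over $R$ gives
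\[
\|\xi-\Pi_R\xi\|^2\le64^2\cdot462\,\En .
\]

Now write each $\delta_I(s)$ as $[a,b]t$ by Claim~\ref{claim:factor}, and replace it by the three entries $a,b,t$. The triangle and Cauchy--Schwarz inequalities give
\[
\|[a,b]t\xi-\xi\|^2\le9\bigl(\|a\xi-\xi\|^2+\|b\xi-\xi\|^2+\|t\xi-\xi\|^2\bigr),
\]
and the same holds after applying any $h\in H$ to $a,b,t$. So $\En$ is at most $27$ times the energy of the new list over $H$.
\end{proof}

The next claim stores $M$ entries of this list in a single element of $P$.

\begin{claim}\label{claim:P}
Some list of length $L=\lceil1386K/M\rceil$ has gap $\gamma_1/176$ in $P$ over $H\times A$.
\end{claim}

\begin{proof}
Extend the list of Claim~\ref{claim:R} periodically to length $LM$. Each original entry keeps at least half of its relative weight, so the extended list has gap $\gamma_1/2$ over $H$. Index it as $(t_{k,j})$, with $1\le k\le L$ and $j\in Y$. By Claim~\ref{claim:factor}, $t_{k,j}=r_{k,j}^{-1}\tau(r_{k,j})$ with $r_{k,j}\in R$. Our list consists of the elements
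\[
y_k=(r_{k,j})_{j\in Y}\in P .
\]

Let $\xi$ lie in a nontrivial irreducible representation of $P$. Some block $j$ acts nontrivially. This block is normal in $P$, so its fixed vectors form a subrepresentation, which must be zero.

Choose $k$, $h\in H$ and $g\in A$ uniformly and independently. Let $w=h(g(y_k))$ and $\En=\E\|w\xi-\xi\|^2$. Let $\beta_j\in A$ act as $\tau$ on block $j$ and trivially on the other blocks. Then $\beta_j(w)$ has the same distribution as $w$, so
\begin{equation}\label{eq:isolate}
\E\|w^{-1}\beta_j(w)\xi-\xi\|^2=\E\|\beta_j(w)\xi-w\xi\|^2\le4\En .
\end{equation}
The element $w^{-1}\beta_j(w)$ equals $w_j^{-1}\tau(w_j)$ in block $j$ and is trivial in every other block.

Write $g^{-1}$ in the form \eqref{eq:A}. The event that $\sigma=1$ and $b_j=0$ has probability $1/22$, and it is independent of $(k,h,u)$. On this event $w_j=h(r_{k,j+u})$, so $w_j^{-1}\tau(w_j)=h(t_{k,j+u})$. The index $(k,j+u)$ is uniform. Hence the left side of \eqref{eq:isolate} is at least $\frac1{22}\cdot\frac{\gamma_1}2\|\xi\|^2$, which proves the claim.
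\end{proof}

Lemma~\ref{lem:semi}(ii), applied to the list of all elements of $A$, gives $\kappa(H\times A)=O(\kappa(H)+|A|)$. Applying it again, to the list of Claim~\ref{claim:P}, gives
\[
\kappa\bigl(P\rtimes(H\times A)\bigr)=O\bigl(K/M+\kappa(H)+|A|\bigr).
\]
The gap $\gamma_1/176$ is an absolute constant, and therefore so is the implied constant. This proves part (b). \qed

\section{Proof of Theorem~\ref{thm:pgroups}}\label{sec:pgroups}

Let $F$ be the free pro-$p$ group on $x_1,\dots,x_a$. Write $\Phi$ for the Frattini subgroup and $D_n$ for the Zassenhaus filtration, and let $\deg r$ be the largest $n$ with $r\in D_n(F)$. We use three known results.
\begin{enumerate}
\item (Ershov \cite{Ers08}.) For every large prime $p$, some finitely generated group $\Lambda$ with property (T) has a pro-$p$ completion $\langle x_1,\dots,x_a\mid\mathcal R\rangle$ such that
\[
a\theta-1-\sum_{r\in\mathcal R}\theta^{\deg r}\ge\delta\qquad\text{for some }\theta,\delta\in(0,1).
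\]
\item (Jennings; see \cite{DDMS99}.) Let $G$ be a finite $p$-group, let $I$ be the augmentation ideal of $\F_p[G]$, and let $c_n(G)=\dim D_n(G)/D_{n+1}(G)$. Then
\[
h(G):=\sum_{n\ge0}\theta^n\dim I^n/I^{n+1}=\prod_{n\ge1}\bigl(1+\theta^n+\dots+\theta^{(p-1)n}\bigr)^{c_n(G)}.
\]
Surjective homomorphisms map $D_n$ onto $D_n$.
\item (Relation module; see \cite{Koc02}.) If $G=F/N$ is finite, the Fox derivatives induce an isomorphism $\partial$ of $G$-modules from $N/\Phi(N)$ onto the kernel $Z$ of the map
\[
\F_p[G]^a\to I,\qquad(u_k)\mapsto\sum_ku_k(x_k-1).
\]
They send $N\cap D_n(F)$ into $(I^{n-1})^a$.
\end{enumerate}

Let $N_0=F$, let $N_{i+1}$ be the closed normal subgroup generated by $\Phi(N_i)$ and $\mathcal R$, and let $G_i=F/N_i$. Then $G_i$ is a finite $p$-group of derived length at most $i$, and it is a quotient of $\Lambda$. Property (T) gives lists of bounded length with a uniform gap in these groups. Lemma~\ref{lem:amplify}, with padding as in Section~\ref{sec:overview}, turns them into the required Cayley graphs. It remains to bound $h_i=h(G_i)\le|G_i|$ from below.

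For a finite-dimensional space with a filtration $E=E_0\supseteq E_1\supseteq\cdots$ that reaches zero, define its weight by
\[
w(E)=\sum_n\theta^n\dim E_n/E_{n+1}=(1-\theta)\sum_n\theta^n\dim E/E_{n+1}.
\]
Weight is additive over a subspace and its quotient, with the induced filtrations. Shrinking the terms of a filtration can only increase the weight.

Take $G=G_i$, and filter $\F_p[G]^a$ by the terms $(I^{n-1})^a$, where $I^k=\F_p[G]$ for $k\le0$. For $n\ge1$, the $n$th term maps onto $I^n$. Hence $w(Z)=a\theta h_i-(h_i-1)$.

Let $B\subseteq Z$ be the submodule generated by the elements $\partial r$ for $r\in\mathcal R$. Since $I^{n-\deg r}\partial r\subseteq B_n$, we have $\dim B/B_n\le\sum_r\dim\F_p[G]/I^{n-\deg r}$. Hence $w(B)\le h_i\sum_r\theta^{\deg r}$. The space $E=Z/B\cong N_i/N_{i+1}$ therefore has $w(E)\ge\delta h_i+1$.

Regard $E$ as a subgroup of $G_{i+1}$. An element of $E\cap D_n(G_{i+1})$ lifts to $N_i\cap D_n(F)$, so it lies in $E_n$. The filtration of $E$ by these intersections has successive quotients of dimensions $e_n=c_n(G_{i+1})-c_n(G_i)$. Thus $\sum_ne_n\theta^n\ge\delta h_i+1$. Using $1+x\ge2^x$ on $[0,1]$ in Jennings' formula, we obtain
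\[
h_{i+1}\ge h_i\prod_n(1+\theta^n)^{e_n}\ge h_i\,2^{\delta h_i+1}.
\]
So $\delta h_{i_0}\ge1$ for some $i_0$, and from then on $\delta h_{i+1}\ge2^{\delta h_i}$. Hence $|G_i|\ge\tow_{i-i_0}(1)$ for $i\ge i_0$, which gives $i\le\log^*|G_i|+i_0$. \qed

\begin{thebibliography}{ACKM19}

\bibitem[ACKM19]{ACKM19}
N. Agarwal, K. Chandrasekaran, A. Kolla and V. Madan. On the expansion of group-based lifts. \emph{SIAM J. Discrete Math.} 33, 2019.

\bibitem[Alo21]{Alo21}
N. Alon. Explicit expanders of every degree and size. \emph{Combinatorica} 41, 2021.

\bibitem[ALW01]{ALW01}
N. Alon, A. Lubotzky and A. Wigderson. Semi-direct product in groups and zig-zag product in graphs: connections and applications. \emph{FOCS}, 2001.

\bibitem[AR94]{AR94}
N. Alon and Y. Roichman. Random Cayley graphs and expanders. \emph{Random Structures Algorithms} 5, 1994.

\bibitem[DDMS99]{DDMS99}
J. Dixon, M. du Sautoy, A. Mann and D. Segal. \emph{Analytic Pro-$p$ Groups}, second edition. Cambridge University Press, 1999.

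\bibitem[EJ13]{EJ13}
M. Ershov and A. Jaikin-Zapirain. Groups of positive weighted deficiency and their applications. \emph{J. Reine Angew. Math.} 677, 2013.

\bibitem[Ers08]{Ers08}
M. Ershov. Golod--Shafarevich groups with property (T) and Kac--Moody groups. \emph{Duke Math. J.} 145, 2008.

\bibitem[Had09]{Had09}
U. Hadad. Kazhdan constants of group extensions. arXiv:0902.3152, 2009.

\bibitem[HLW06]{HLW06}
S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.} 43, 2006.

\bibitem[JMRW22]{JMRW22}
F. G. Jeronimo, T. Mittal, S. Roy and A. Wigderson. Almost Ramanujan expanders from arbitrary expanders via operator amplification. \emph{FOCS}, 2022.

\bibitem[Koc02]{Koc02}
H. Koch. \emph{Galois Theory of $p$-Extensions}. Springer, 2002.

\bibitem[LW93]{LW93}
A. Lubotzky and B. Weiss. Groups and expanders. In \emph{Expanding Graphs}, DIMACS Series 10, Amer. Math. Soc., 1993.

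\bibitem[MS95]{MS95}
H. Mizuno and I. Sato. Characteristic polynomials of some graph coverings. \emph{Discrete Math.} 142, 1995.

\bibitem[MW04]{MW04}
R. Meshulam and A. Wigderson. Expanders in group algebras. \emph{Combinatorica} 24, 2004.

\bibitem[Nik04]{Nik04}
N. Nikolov. On the commutator width of perfect groups. \emph{Bull. London Math. Soc.} 36, 2004.

\bibitem[RSW06]{RSW06}
E. Rozenman, A. Shalev and A. Wigderson. Iterative construction of Cayley expander graphs. \emph{Theory of Computing} 2, 2006.

\bibitem[RV05]{RV05}
E. Rozenman and S. Vadhan. Derandomized squaring of graphs. \emph{RANDOM}, 2005.

\bibitem[Sab25]{Sab25}
L. Sabatini. Groups that produce expander graphs. arXiv:2511.16479, 2025.

\end{thebibliography}
\end{document}
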